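\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vx}[1]{\mathsf{#1}}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\tgt}{tgt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spr}{sp}
\DeclareMathOperator{\SO}{SO}

\begin{document}
\title[Weak Separation Without Finite Type]{The Weak Separation Condition Does Not Imply the Generalized Finite Type Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A80}
\keywords{iterated function system, self-similar, weak separation condition, finite type, exact overlaps}

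\begin{abstract}
For every $d\geq 4$ we construct an iterated function system of similarities of $\R^d$, with rational coefficients and a common ratio $1/b$, which satisfies the weak separation condition but is not of generalized finite type with respect to any open set.
Its attractor $K$ is not contained in a hyperplane, so this answers the non-degenerate form of a question of Lau and Ngai.
The failure is a property of the set itself.
The number $b^{\dim_H K}$ is transcendental, and every subset of $K$ generated by a system of generalized finite type, or by a graph-directed system with the open set condition, has strictly smaller dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A basic question about a self-similar set with overlaps is whether the overlaps can be described by a finite amount of data.
An iterated function system (IFS) is a finite family of contracting similarities $S_i$ of $\R^d$, and its attractor is the non-empty compact set $K$ with
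\begin{equation*}
    K=\bigcup_i S_i(K).
\end{equation*}
The dimension theory of $K$ and of its self-similar measures is well understood under the open set condition (OSC).
Two relaxations of the OSC which allow exact overlaps are in common use.

The \emph{weak separation condition} (WSC) of Lau and Ngai \cite{LN99} and Zerner \cite{Zer96} asks that two compositions of the maps either coincide or differ by a definite amount relative to their size.
The \emph{finite type condition} of Ngai and Wang \cite{NW01}, generalized by Lau and Ngai \cite{LN07}, asks that overlapping compositions of comparable size take only finitely many relative positions.
Generalized finite type implies the WSC, and it also supplies a finite graph from which $\dim_H K$ can be computed.
On the line, such graphs express self-similar measures through products of matrices \cite{Fen03}.
Hare and Rutar \cite{HR} used this structure, in the form of the finite neighbour condition, to prove under an irreducibility hypothesis that the set of local dimensions is a finite union of compact intervals.
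Rutar \cite{Rut21} went on to describe the multifractal spectrum.
The results obtained from the WSC alone, such as those of Feng and Lau \cite{FL09}, are less complete.

Lau and Ngai \cite{LN07} raised the question of whether the two conditions are equivalent.
There are degenerate counterexamples in which $K$ lies in a hyperplane, but these are of finite type once the maps are restricted to that hyperplane (see \cite{LN07,Zer96} and the discussion in \cite{Har24}).
For attractors which span the ambient space, the evidence has been on the side of equivalence.
It was proved for systems whose attractor is an interval by Feng \cite{Fen16} and by Hare, Hare and Rutar \cite{HHR21}, and for a class of systems in $\R^d$ by Hare and Prandi \cite{HP25}.
The first question in \cite{HR} asks whether the WSC implies the finite neighbour condition, which is generalized finite type with respect to the interior of the convex hull.
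K.~G.~Hare \cite{Har24} showed that it does not, but his examples are of finite type with respect to a different open set.
Bandt and Barnsley \cite{BB24} proved that every self-similar set of finite overlap type is a graph-directed set with the OSC, and noted that all known weakly separated examples are of this type.

In this paper we show that the two conditions are different, and that no change of open set or of generating system repairs the difference.
Our main result, Theorem~\ref{t:main}, gives for each $d\geq 4$ an explicit IFS on $\R^d$, with rational coefficients and all ratios equal to $1/b$ where $b=20001$, which satisfies the WSC and is not of generalized finite type.
Its attractor $K$ is not contained in a hyperplane, and $b^{\dim_H K}$ is transcendental.
Moreover, $K$ contains no attractor of generalized finite type, and no graph-directed set with the OSC, of the same dimension as $K$.
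Thus the finite graph methods described above cannot cover all weakly separated systems.

The difficulty is that the two requirements work against each other.
Infinitely many relative positions must lead to exact overlaps.
By compactness some of these positions are very close together, and one of them may then follow the route intended for another and arrive near an exact overlap without reaching it.
We control all routes by turning the overlaps into a computation.
The relative position of two pieces of $K$ consists of a rotation $g$ and a translation, and the translation is magnified by $b$ at each level.
If an entry of $g$ equals $b^{-k}$, then a digit added through $g$ enters the translation in the $k$th place and surfaces exactly $k$ levels later.
The translation therefore acts as a queue with $k$ cells.
A finite automaton uses this queue to spell out $g^{-1}$, and then either returns to the identity or moves to a rotation with an entry $b^{-2k}$.

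\subsection{Organization of the paper}
The argument has a symbolic part and a geometric part.

In Section~\ref{s:graph} we define a finite graph whose edges are labelled by digits and rotations.
Proposition~\ref{p:circuits} classifies the circuits of this graph along which an associated linear recursion stays small.

In Section~\ref{s:ifs} we build an IFS on $\R^4$ from the graph.
Proposition~\ref{p:overlaps} determines all of its exact overlaps and excludes near overlaps.
The separation properties follow in Theorem~\ref{t:wsc}.

In Section~\ref{s:dim} we compute the dimension of the attractor (Theorem~\ref{t:dim}), treat its subsets of finite type (Theorem~\ref{t:subsets}), and pass to higher dimensions.

\subsection{Some questions}
\begin{enumerate}
    \item Does the WSC imply generalized finite type in $\R^d$ for $d\leq 3$, when the attractor is not contained in a hyperplane?
    Our construction needs a non-abelian group of rotations together with a direction fixed by all of them.
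    In particular, it does not settle the question on the line.
    \item Is the set of local dimensions of a weakly separated self-similar measure on $\R^d$ always a finite union of intervals?
    By Theorem~\ref{t:main}, this cannot be decided by a reduction to finite type.
\end{enumerate}

\subsection{Notation}
We write $|x|$ for the Euclidean norm and $B(x,r)$ for a closed ball.
The identity matrix is $I$, and $v=(1,0,0)^T$.
The spectral radius of a matrix $P$ is $\spr P$.
A word $\sigma$ has length $|\sigma|$, and $\sigma|n$ is its prefix of length $n$.
Throughout,
\begin{equation*}
    \kappa=100,\qquad b=2\kappa^2+1=20001.
\end{equation*}

\section{A graph-directed system of rotations}\label{s:graph}
\subsection{Rotations with a small entry}
The matrices
\begin{equation*}
    A=\frac1b\begin{pmatrix}1&2\kappa&2\kappa^2\\2\kappa&2\kappa^2-1&-2\kappa\\-2\kappa^2&2\kappa&-1\end{pmatrix},
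    \qquad
    Q=\begin{pmatrix}1&0&0\\0&0&-1\\0&1&0\end{pmatrix}
\end{equation*}
belong to $\SO(3)$.
Define
\begin{equation*}
    G_0=A,\qquad G_{j+1}=G_jQG_j^{-1}.
\end{equation*}

\begin{lemma}\label{l:clock}
    For each $j\geq 0$, the matrix $b^{2^j}G_j$ has integer entries, and $(G_j)_{11}=b^{-2^j}$.
\end{lemma}
\begin{proof}
    Both claims hold for $j=0$.
    The first passes from $j$ to $j+1$ because $G_j^{-1}=G_j^T$.
    For the second, let $r=G_j^Tv$.
    Then $(G_{j+1})_{11}=r^TQr=r_1^2=(G_j)_{11}^2$.
\end{proof}

We need to write $G_j^{-1}$ as a word in $A$ and $Q$.
For $i=2^\ell o$ with $o$ odd, put $\delta_i=1$ if $o\equiv1\pmod 4$ and $\delta_i=-1$ if $o\equiv 3\pmod 4$.
This is the regular paperfolding sequence; see \cite{AS03}.

\begin{lemma}\label{l:fold}
    Let $j\geq1$ and $k=2^j$.
    Then
    \begin{equation}\label{e:fold}
        G_j=AQ^{\delta_1}A^{-1}Q^{\delta_2}AQ^{\delta_3}\cdots AQ^{\delta_{k-1}}A^{-1},
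    \end{equation}
    where the exponents of $A$ alternate.
    Replacing $\delta_{k/2}=1$ by $-1$ in this product gives $G_j^{-1}$.
\end{lemma}
\begin{proof}
    The case $j=1$ is immediate.
    If \eqref{e:fold} holds for $j$, then
    \begin{equation*}
        G_j^{-1}=AQ^{-\delta_{k-1}}A^{-1}Q^{-\delta_{k-2}}\cdots AQ^{-\delta_1}A^{-1}.
    \end{equation*}
    For $0<i<k$, the odd parts of $k+i$ and $k-i$ add up to a multiple of $4$, so $\delta_{k+i}=-\delta_{k-i}$.
    Also $\delta_k=1$.
    Hence $G_jQG_j^{-1}$ is the product \eqref{e:fold} for $j+1$.
    Inverting its middle factor gives $G_jQ^{-1}G_j^{-1}=G_{j+1}^{-1}$.
\end{proof}

\subsection{The labelled graph}
Let $\mathcal{G}$ be the directed graph in Table~\ref{tab:graph}.
It has the $17$ vertices
\begin{equation*}
    \vx r,\ \vx s,\ \vx c_0,\ \vx c_1,\ \vx f_0,\dots,\vx f_7,\ \vx p_+,\ \vx p_-,\ \vx p'_+,\ \vx p'_-,\ \vx h,
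\end{equation*}
and we call $\vx r$ the \emph{root}.
Each label in the table is a separate edge, and there are $50$ edges in all.
The label of an edge $e$ is a triple $(m(e),a(e),O(e))$, where $m(e),a(e)\in\{0,1,2,3\}$ and $O(e)\in\SO(3)$.
We say that $e$ \emph{reads} $m(e)$ and \emph{writes} $a(e)$.

\begin{table}[ht]
    \centering
    \begin{tabular}{lll}
        Source & Target & Labels $(m,a,O)$\\ \hline
        $\vx r$ & $\vx s$ & $(0,0,G_2)$\\
        $\vx s$ & $\vx c_1$ & $(0,3,I)$\\ \hline
        $\vx c_1$ & $\vx c_1$ & $(1,0,I)$\\
        $\vx c_1$ & $\vx c_0$ & $(0,1,I)$\\
        $\vx c_0$ & $\vx c_0$ & $(0,0,I)$, $(1,1,I)$\\
        $\vx c_0$ & $\vx c_1$ & $(3,3,I)$\\
        $\vx c_1$ & $\vx f_0$ & $(3,3,I)$\\ \hline
        $\vx f_i$ & $\vx f_i$ & $(1,1,I)$, $(2,2,I)$\\
        $\vx f_i$ & $\vx f_{i+1}$ & $(0,a_i,I)$\\
        $\vx f_7$ & $\vx f_0$ & $(3,3,I)$\\
        $\vx f_3$ & $\vx p_+$ & $(3,3,Q)$\\
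        $\vx f_3$ & $\vx p'_+$ & $(3,3,I)$\\ \hline
        $\vx p_\epsilon$ & $\vx p_{-\epsilon}$ & $(1,0,A^\epsilon Q)$, $(0,0,A^\epsilon Q^{-1})$, $(2,0,A^\epsilon Q^{-1})$\\
        $\vx p'_\epsilon$ & $\vx p'_{-\epsilon}$ & $(1,0,A^\epsilon Q)$, $(0,0,A^\epsilon Q^{-1})$, $(2,0,A^\epsilon Q^{-1})$\\
        $\vx p_-$ & $\vx s$ & $(3,0,A^{-1})$\\
        $\vx p'_-$ & $\vx h$ & $(3,0,A^{-1})$\\ \hline
        $\vx h$ & $\vx r$ & $(0,0,I)$
    \end{tabular}
    \medskip
    \caption{The graph $\mathcal{G}$. Here $\epsilon=\pm1$, $0\leq i\leq 7$, $\vx f_8$ means $\vx f_4$, and $(a_0,\dots,a_7)=(1,0,2,0,1,0,2,0)$.}
    \label{tab:graph}
\end{table}

The root has exactly one outgoing and one incoming edge.
Two edges with the same source read different symbols, with one exception: two edges leave $\vx f_3$ reading $3$.

\begin{definition}\label{d:valid}
    Given a path $(e_1,\dots,e_L)$ starting at the root, put $g_0=I$, $u_0=0$, and
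    \begin{equation}\label{e:rec}
        g_n=g_{n-1}O(e_n),\qquad u_n=bu_{n-1}+a(e_n)(g_{n-1})_{11}-m(e_n).
    \end{equation}
    The path is a \emph{circuit} if it ends at the root and does not visit the root in between.
    A circuit is \emph{valid} if $|u_n|\leq 1/2$ for all $n<L$.
\end{definition}

\subsection{Valid circuits}
For $q_1,\dots,q_k\in\{0,1,2,3\}$, write $[q_1,\dots,q_k]=\sum_{i=1}^kq_ib^{-i}$.
This number lies in $[0,1/2)$.
The next lemma says that $u_n$ behaves like a queue.

\begin{lemma}\label{l:queue}
    Suppose that $u_{n-1}=[q_1,\dots,q_k]$, and that either $a(e_n)=0$ or $(g_{n-1})_{11}=b^{-k}$.
    Then $|u_n|\leq1/2$ if and only if $m(e_n)=q_1$, and in that case $u_n=[q_2,\dots,q_k,a(e_n)]$.
\end{lemma}
\begin{proof}
    By \eqref{e:rec}, $u_n=q_1-m(e_n)+[q_2,\dots,q_k,a(e_n)]$.
\end{proof}

For $j\geq2$, put
\begin{equation*}
    L_j=2+\sum_{i=2}^j\Bigl(1+2^i\bigl(2^{2^i-1}+i\bigr)\Bigr).
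\end{equation*}
Note that $L_{j+1}/L_j\to\infty$.

\begin{proposition}\label{p:circuits}
    The valid circuits form a sequence $\gamma_2,\gamma_3,\dots$, where $\gamma_j$ has length $L=L_j$.
    Along $\gamma_j=(e_1,\dots,e_L)$ the following hold.
    \begin{enumerate}
        \item[(i)] We have $g_L=I$ and $u_L=0$.
        \item[(ii)] We have $g_n=G_j$ for some $n$.
        \item[(iii)] If $a(e_n)\neq0$, then $b^{L-n}g_{n-1}$ has integer entries.
    \end{enumerate}
\end{proposition}
\begin{proof}
    Fix $j\geq 2$ and put $k=2^j$.
    Suppose that a path arrives at $\vx s$ with $g=G_j$ and $u=0$.
    We determine its continuations subject to $|u_n|\leq1/2$, up to the next visit to $\vx s$ or $\vx h$.
    Until that visit, every edge which writes a non-zero symbol is entered with $g=G_j$.
    Thus Lemmas~\ref{l:clock} and~\ref{l:queue} apply at each step, and the next edge must read the head of the queue.
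    This determines the edge, except when $3$ is read at $\vx f_3$.

    The edge leaving $\vx s$ produces $u=[0,\dots,0,3]$.
    We group the subsequent edges into \emph{sweeps} of length $k$.
    A sweep reads the cells $1,\dots,k$ in order and replaces the content of each cell by the symbol written.
    The symbol $3$ occurs only in cell $k$, and it marks the end of the sweep.
    There are three phases.

    \emph{Counting.}
    Regard the first $k-1$ cells as a binary number, with the least significant digit first.
    A sweep starting at $\vx c_1$ adds one to this number; the vertex $\vx c_1$ records that a carry is pending.
    The sweep ends at $\vx c_1$ unless the number overflows.
    So after exactly $2^{k-1}$ sweeps the path arrives at $\vx f_0$, again with $u=[0,\dots,0,3]$.
    (This phase serves only to make $L_j$ grow quickly.)

    \emph{Folding.}
    A sweep starting at $\vx f_0$ leaves the non-zero cells unchanged.
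    It replaces the $o$th zero by $1$ if $o\equiv1\pmod4$ and by $2$ if $o\equiv3\pmod 4$, and keeps that zero if $o$ is even.
    By induction, after $\ell$ such sweeps the zeros occupy the cells whose indices are multiples of $2^\ell$ less than $k$.
    Every other cell $i<k$ then contains $1$ if $\delta_i=1$, and $2$ if $\delta_i=-1$.

    The next sweep meets $2^{j-\ell}-1$ zeros.
    If $\ell<j-2$, it reads $3$ at $\vx f_7$ and returns to $\vx f_0$.
    If $\ell=j-2$, it meets exactly three zeros and reads $3$ at $\vx f_3$.
    So there are $j-1$ folding sweeps, after which the only zero is in cell $k/2$.
    The last edge of the last sweep is the one free choice.
    The path goes either to $\vx p_+$ with $g=G_jQ$, or to $\vx p'_+$ with $g=G_j$.

    \emph{Rotating.}
    The final sweep writes only zeros, so it ends with $u=0$.
    Since $k$ is even, it reads $3$ at $\vx p_-$ or $\vx p'_-$.
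    The product of its rotations is the right side of \eqref{e:fold} with $\delta_{k/2}$ replaced by $-1$.
    By Lemma~\ref{l:fold}, this product is $G_j^{-1}$.

    Hence there are exactly two continuations, each of length $1+k(2^{k-1}+j)$.
    One arrives at $\vx s$ with $g=G_jQG_j^{-1}=G_{j+1}$ and $u=0$.
    The other arrives at $\vx h$ with $g=I$ and $u=0$.

    Every circuit begins by going to $\vx s$ with $g=G_2$ and $u=0$, and ends with the edge from $\vx h$ to $\vx r$.
    So a valid circuit takes the first continuation at stages $2,\dots,j-1$ and the second at stage $j$, for some $j\geq2$.
    Conversely, each $j$ gives a valid circuit $\gamma_j$ in this way.
    Its length is $L_j$, and (i) and (ii) hold.
    Finally, a non-zero symbol written by $e_n$ at stage $i$ is written with $g_{n-1}=G_i$, and it is read by $e_{n+2^i}$.
    Thus $L-n\geq2^i$, and (iii) follows from Lemma~\ref{l:clock}.
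\end{proof}

\section{The iterated function system and its overlaps}\label{s:ifs}
\subsection{Separation conditions}
Let $\{S_i\}$ be an IFS on $\R^d$ with ratios $r_i$ and attractor $K$.
For a word $\sigma=\sigma_1\cdots\sigma_n$, write $S_\sigma=S_{\sigma_1}\circ\dots\circ S_{\sigma_n}$ and $r_\sigma=r_{\sigma_1}\cdots r_{\sigma_n}$.
For $0<r<1$, let $\Lambda_r$ be the set of words $\sigma$ with $r_\sigma<r\leq r_{\sigma|(|\sigma|-1)}$.
When all ratios are equal, $\Lambda_r$ consists of all words of one length.

\begin{definition}
    The IFS satisfies the \emph{weak separation condition} if
    \begin{equation*}
        \sup_{x\in\R^d,\ 0<r<1}\#\{S_\sigma:\sigma\in\Lambda_r,\ S_\sigma(K)\cap B(x,r)\neq\emptyset\}<\infty.
    \end{equation*}
    It is of \emph{generalized finite type} if there is a non-empty bounded open set $V$, with $S_i(V)\subseteq V$ for all $i$, such that
    \begin{equation*}
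        \mathcal{E}(V)=\bigcup_{0<r<1}\{S_\sigma^{-1}\circ S_\tau:\sigma,\tau\in\Lambda_r,\ S_\sigma(V)\cap S_\tau(V)\neq\emptyset\}
    \end{equation*}
    is finite.
\end{definition}

The first definition counts maps rather than words.
When $K$ is not contained in a hyperplane, it is equivalent to the identity being isolated among the maps $S_\sigma^{-1}\circ S_\tau$ \cite{Zer96}; we will verify both forms.
The second definition is the one used in \cite{HHR21}.
It is equivalent to the original definition in \cite{LN07} by \cite[Theorem~4.1]{DLN13}.
The use of the maps $S_\sigma^{-1}\circ S_\tau$ to study overlaps goes back to Bandt and Graf \cite{BG92}.

\subsection{The construction}
Number the edges of $\mathcal{G}$ from $1$ to $50$ and the vertices from $0$ to $16$, with the root numbered $0$.
We identify edges and vertices with their numbers, and write $\src(e)$ and $\tgt(e)$ for the source and target of $e$.
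Let
\begin{equation*}
    D=\{n\in\Z:|n|\leq(b-1)/2\}.
\end{equation*}
For each edge $e$ and each $w\in\{0\}\times D\times D$, define maps of $\R^4=\R^3\times\R$ by
\begin{align*}
    S_{(e,w)}(x,y)&=b^{-1}\bigl(x+m(e)v+w,\ y+33be\bigr),\\
    S_{(e,*)}(x,y)&=b^{-1}\bigl(O(e)x+a(e)v,\ y+b(33e-\src(e))+\tgt(e)\bigr).
\end{align*}
We call the letters $(e,w)$ \emph{plain} and the letters $(e,*)$ \emph{starred}, and say that they lie \emph{over} $e$.
Let $\mathcal{S}$ be the IFS consisting of these $M=50(b^2+1)$ maps.
From now on, $K$ denotes its attractor.

The coordinates have separate roles.
The first carries the queue.
The second and third absorb the other two entries of the vectors $gv$.
The fourth records the current vertex of $\mathcal{G}$.

Write each map of $\mathcal{S}$ as $S_i(x,y)=b^{-1}(O_ix+d_i,\ y+c_i)$.
Then $|d_i|\leq b$, and $c_i$ is an integer with $0<c_i\leq1700b$.
Given words $\sigma$ and $\tau$ of the same length $L$, define $g_n$, $t_n$ and $z_n$ for $0\leq n\leq L$ by
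\begin{equation*}
    S_{\sigma|n}^{-1}\circ S_{\tau|n}(x,y)=(g_nx+t_n,\ y+z_n).
\end{equation*}
Then $(g_0,t_0,z_0)=(I,0,0)$, and with $i=\sigma_n$ and $i'=\tau_n$ we have
\begin{equation}\label{e:nb}
    \begin{aligned}
        g_n&=O_i^{-1}g_{n-1}O_{i'},\\
        t_n&=O_i^{-1}(bt_{n-1}+g_{n-1}d_{i'}-d_i),\\
        z_n&=bz_{n-1}+c_{i'}-c_i.
    \end{aligned}
\end{equation}
In particular, every $z_n$ is an integer.

Suppose that $\sigma$ is a plain word with digits $w_1,\dots,w_L$ and $\tau$ is a starred word, both over the same circuit $(e_1,\dots,e_L)$.
Then \eqref{e:nb} becomes
\begin{equation}\label{e:sim}
    g_n=g_{n-1}O(e_n),\quad t_n=bt_{n-1}+a(e_n)g_{n-1}v-m(e_n)v-w_n,\quad z_n=\tgt(e_n).
\end{equation}
So $g_n$ is as in Definition~\ref{d:valid}, and the first coordinate of $t_n$ is $u_n$.

\subsection{Exact and near overlaps}
For $j\geq2$, let $\zeta_j$ be the starred word over $\gamma_j$.

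\begin{lemma}\label{l:relation}
    If $\sigma$ is a plain word over $\gamma_j$, then $S_\sigma^{-1}\circ S_{\zeta_j}$ is a translation by a vector in $\Z^3\times\{0\}$.
    There is exactly one plain word $\xi_j$ over $\gamma_j$ with $S_{\xi_j}=S_{\zeta_j}$.
\end{lemma}
\begin{proof}
    Let $L=L_j$.
    By \eqref{e:sim} and Proposition~\ref{p:circuits}(i), we have $g_L=I$ and $z_L=0$, and the first coordinate of $t_L$ is zero.
    The other two coordinates of $t_L$ are those of
    \begin{equation*}
        \sum_{n=1}^Lb^{L-n}a(e_n)g_{n-1}v-\sum_{n=1}^Lb^{L-n}w_n.
    \end{equation*}
    By Proposition~\ref{p:circuits}(iii), the first sum has integer coordinates.
    They have modulus at most $3(b^L-1)/(b-1)\leq(b^L-1)/2$.
    Every integer in this range has exactly one base $b$ expansion of length $L$ with digits in $D$.
\end{proof}

We now consider arbitrary pairs of words, beginning with the fourth coordinate.

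\begin{lemma}\label{l:blocks}
    Suppose that $|\sigma|=|\tau|=L$ and $z_L=0$.
    Then $\sigma_n$ and $\tau_n$ lie over the same edge for every $n$.
    The positions $1,\dots,L$ split into consecutive blocks, each of one of the following kinds:
    \begin{enumerate}
        \item[(a)] a single position at which both letters are plain;
        \item[(b)] a single position at which both letters are starred;
        \item[(c)] a run of positions whose edges form a circuit, on which one word is plain throughout and the other is starred throughout.
    \end{enumerate}
    Moreover, $z_n=0$ at the end of each block.
\end{lemma}
\begin{proof}
    By \eqref{e:nb}, $|z_{n-1}|\leq|z_n|/b+1700$.
    Backward induction from $z_L=0$ gives $|z_n|\leq2000$ for all $n$.

    Write $c_i=bP_i+p_i$, where $(P_i,p_i)=(33e,0)$ for a plain letter over $e$, and $(P_i,p_i)=(33e-\src(e),\tgt(e))$ for the starred letter over $e$.
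    With $i=\sigma_n$ and $i'=\tau_n$, we have
    \begin{equation*}
        z_n=b(z_{n-1}+P_{i'}-P_i)+p_{i'}-p_i.
    \end{equation*}
    Since $|p_{i'}-p_i|\leq16$ and $b-16>2000$, it follows that
    \begin{equation*}
        z_{n-1}=P_i-P_{i'}\quad\text{and}\quad z_n=p_{i'}-p_i.
    \end{equation*}
    Hence $|z_n|\leq16$ for all $n$, and so $|P_i-P_{i'}|\leq16$.
    For letters over different edges this difference is at least $33-16$.
    Therefore $i$ and $i'$ lie over the same edge $e$, and
    \begin{equation*}
        (z_{n-1},z_n)=
        \begin{cases}
            (0,0)&\text{if both are plain or both are starred},\\
            (\src(e),\tgt(e))&\text{if only $i'$ is starred},\\
            (-\src(e),-\tgt(e))&\text{if only $i$ is starred}.
        \end{cases}
    \end{equation*}
    Cutting after each position $n$ with $z_n=0$ gives the blocks.
\end{proof}

\begin{proposition}\label{p:overlaps}
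    Let $|\sigma|=|\tau|=L$.
    \begin{enumerate}
        \item[(i)] If $z_L=0$ and $|t_L|\leq1$, then $g_L=I$ and $t_L\in\Z^3$.
        \item[(ii)] We have $S_\sigma=S_\tau$ if and only if $(\sigma,\tau)$ is a concatenation of pairs of the forms $(i,i)$, $(\xi_j,\zeta_j)$ and $(\zeta_j,\xi_j)$, where $i$ is a letter and $j\geq2$.
    \end{enumerate}
\end{proposition}
\begin{proof}
    Assume that $z_L=0$ and $|t_L|\leq 1$.
    By \eqref{e:nb}, $|t_{n-1}|\leq|t_n|/b+2$, so $|t_n|\leq3$ for all $n$.
    We show by induction that $g=I$ and $t\in\Z^3$ at the end of every block in Lemma~\ref{l:blocks}.
    Suppose that a block starts with $g=I$ and $t\in\Z^3$, and let $g'$ and $t'$ be the values at its end.

    In case (a), $g'=I$ and $t'=bt+w'-w\in\Z^3$, where $w$ and $w'$ are the digits of the two letters.
    The coordinates of $w'-w$ have modulus at most $b-1$.
    So $t'=0$ only if $t=0$ and the letters are equal.

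    In case (b) the letters are equal, $g'=I$, and $|t'|=b|t|$.
    Since $|t'|\leq3$, we have $t=t'=0$.

    In case (c), suppose first that $\sigma$ is the plain word.
    The first edge of a circuit reads and writes $0$, so it takes $t$ to $bt-w$ for some digit $w$.
    If $t\neq0$, this vector has norm at least $b-(b-1)/2>3$.
    Hence $t=0$, and the block evolves according to \eqref{e:sim}.
    Numbering positions from the start of the block, \eqref{e:rec} gives
    \begin{equation*}
        |u_{n-1}|\leq\frac{|u_n|+6}{b}\leq\frac9b<\frac12
    \end{equation*}
    at each position $n$.
    So the circuit is valid, and it is some $\gamma_j$ by Proposition~\ref{p:circuits}.
    By Lemma~\ref{l:relation}, $g'=I$ and $t'\in\Z^3$, and $t'=0$ only if the block is $(\xi_j,\zeta_j)$.

    If instead $\tau$ is the plain word, apply the same argument with $\sigma$ and $\tau$ exchanged.
    This replaces each map $S_{\sigma|n}^{-1}\circ S_{\tau|n}$ by its inverse, and does not change $|t_n|$.
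    We have proved (i).

    In every case, $t'=0$ implies that $t=0$ and that the block has one of the forms in (ii).
    If $S_\sigma=S_\tau$, then $z_L=0$ and $t_L=0$, and we can apply this observation to the blocks from last to first.
    The converse follows from Lemma~\ref{l:relation}.
\end{proof}

\begin{theorem}\label{t:wsc}
    The attractor $K$ is not contained in a hyperplane.
    If $|\sigma|=|\tau|=n$, then
    \begin{equation}\label{e:gap}
        S_\sigma=S_\tau\quad\text{or}\quad|S_\sigma(0)-S_\tau(0)|\geq b^{-n}.
    \end{equation}
    The IFS $\mathcal{S}$ satisfies the weak separation condition and is not of generalized finite type.
\end{theorem}
\begin{proof}
    Let $W$ be the linear span of $K-K$.
    The set $K$ contains the fixed point $(b-1)^{-1}(m(e)v+w,\,33be)$ of each plain map.
    So $W$ contains $v^\perp\times\{0\}$, as well as a vector with non-zero fourth coordinate.
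    Also, $W$ is invariant under the linear parts of the maps, and hence under $AQ\oplus1$.
    Since $(AQ)_{11}=1/b$, the rotation $AQ$ does not preserve $v^\perp$.
    Therefore $W=\R^4$.

    If $|S_\sigma(0)-S_\tau(0)|<b^{-n}$, then $|(t_n,z_n)|<1$.
    Since $z_n$ is an integer, $z_n=0$.
    Proposition~\ref{p:overlaps}(i) then gives $g_n=I$ and $t_n=0$, which proves \eqref{e:gap}.
    By a volume comparison, \eqref{e:gap} implies the weak separation condition.
    It also shows that the identity is isolated among the maps $S_\sigma^{-1}\circ S_\tau$, since such a map has ratio $b^{|\sigma|-|\tau|}$.

    Now let $V$ be any non-empty set with $S_i(V)\subseteq V$ for all $i$, and let $j\geq2$.
    For every $n\leq L_j$,
    \begin{equation*}
        S_{\xi_j|n}(V)\cap S_{\zeta_j|n}(V)\supseteq S_{\xi_j}(V)\neq\emptyset.
    \end{equation*}
    By \eqref{e:sim} and Proposition~\ref{p:circuits}(ii), $\mathcal{E}(V)$ contains a map with linear part $G_j\oplus1$.
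    The matrices $G_j$ are distinct by Lemma~\ref{l:clock}, so $\mathcal{E}(V)$ is infinite.
\end{proof}

\section{Dimensions of the attractor and its subsets}\label{s:dim}
\subsection{The dimension of the attractor}
Let $s=\dim_HK$, and let $N_n$ be the number of distinct maps $S_\sigma$ with $|\sigma|=n$.
The corresponding sets $S_\sigma(K)$ cover $K$, and by \eqref{e:gap} a ball of radius $b^{-n}$ meets boundedly many of them.
The Hausdorff and box dimensions of a self-similar set agree \cite{Fal89}, and $N_n$ is submultiplicative.
Hence
\begin{equation}\label{e:growth}
    b^s=\lim_{n\to\infty}N_n^{1/n}=\inf_{n\geq1}N_n^{1/n}.
\end{equation}

We compute $N_n$ by the usual method for counting words which avoid given factors (see \cite{GO81}), and then apply Liouville's argument.

\begin{theorem}\label{t:dim}
    We have $b^s\geq50b^2$, and the number $\theta=b^{-s}$ satisfies
    \begin{equation}\label{e:dim}
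        1-M\theta+\sum_{j=2}^\infty\theta^{L_j}=0.
    \end{equation}
    Moreover, $b^s$ is transcendental.
\end{theorem}
\begin{proof}
    Call a word \emph{reduced} if it contains no $\zeta_j$ as a factor.
    Replacing a factor $\zeta_j$ by $\xi_j$ preserves the map and lowers the number of starred letters.
    So every map is represented by a reduced word.
    By Proposition~\ref{p:overlaps}(ii), distinct reduced words give distinct maps.
    Thus $N_n$ is the number of reduced words of length $n$.
    All plain words are reduced, so $N_n\geq(50b^2)^n$, which gives the first claim.

    All the words $\zeta_j$ begin with the same letter, which occurs nowhere else in any of them.
    The same is true of their last letter.
    So two occurrences of such words inside a longer word are either identical or disjoint.
    It follows that a reduced word followed by one letter is either reduced, or is uniquely a reduced word followed by some $\zeta_j$.
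    Conversely, deleting the last letter from a word of the latter kind leaves a reduced word.
    With $N_0=1$, this gives
    \begin{equation*}
        MN_{n-1}=N_n+\sum_{j:L_j\leq n}N_{n-L_j}\qquad(n\geq1).
    \end{equation*}
    Therefore, for $0<X<\theta$,
    \begin{equation*}
        \Bigl(\sum_{n=0}^\infty N_nX^n\Bigr)\Bigl(1-MX+\sum_{j=2}^\infty X^{L_j}\Bigr)=1.
    \end{equation*}
    By \eqref{e:growth}, $N_n\geq\theta^{-n}$, so the first factor tends to infinity as $X$ increases to $\theta$.
    The second factor is continuous at $\theta<1$.
    This proves \eqref{e:dim}.

    Suppose that $\theta$ is algebraic of degree $\ell$.
    Choose an integer $q\geq1$ such that $q\theta$ is an algebraic integer, and a number $H\geq1$ bounding the moduli of the conjugates of $\theta$.
    By \eqref{e:dim},
    \begin{equation*}
        \eta_j:=1-M\theta+\sum_{i=2}^j\theta^{L_i}=-\sum_{i>j}\theta^{L_i},
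    \end{equation*}
    so $0<|\eta_j|\leq\theta^{L_{j+1}}/(1-\theta)$.
    Every conjugate of $\eta_j$ has modulus at most $(M+j)H^{L_j}$.
    The number $q^{L_j}\eta_j$ is a non-zero algebraic integer, and taking its norm gives
    \begin{equation*}
        1\leq q^{\ell L_j}\bigl((M+j)H^{L_j}\bigr)^{\ell-1}\frac{\theta^{L_{j+1}}}{1-\theta}.
    \end{equation*}
    This is false for large $j$, since $L_{j+1}/L_j\to\infty$.
\end{proof}

\subsection{Subsets of finite type}
A \emph{graph-directed system} is a finite directed graph with a contracting similarity $f_e$ of $\R^d$ attached to each edge, and at least one edge leaving each vertex.
Its \emph{graph-directed sets} are the non-empty compact sets $F_{\vx v}$, indexed by the vertices, such that
\begin{equation*}
    F_{\vx v}=\bigcup_{\src(e)=\vx v}f_e(F_{\tgt(e)}).
\end{equation*}
It satisfies the OSC if there are non-empty bounded open sets $U_{\vx v}$ such that, for each $\vx v$, the sets $f_e(U_{\tgt(e)})$ with $\src(e)=\vx v$ are disjoint subsets of $U_{\vx v}$.

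We use the following two dimension formulas.
\begin{enumerate}
    \item[(LN)] (Lau and Ngai \cite{LN07}.)
    Let $F$ be the attractor of an IFS of generalized finite type with ratios $r_i$.
    There is a finite square matrix $P(\alpha)$, each entry of which is a finite sum of terms $r_\sigma^\alpha$, such that $\dim_HF$ is the unique $\alpha$ with $\spr P(\alpha)=1$.
    \item[(MW)] (Mauldin and Williams \cite{MW88}.)
    Consider a strongly connected graph-directed system with the OSC and with ratios $r_e$.
    Let $P(\alpha)_{\vx v,\vx w}$ be the sum of $r_e^\alpha$ over the edges from $\vx v$ to $\vx w$.
    Then the Hausdorff dimension of each $F_{\vx v}$ is the unique $\alpha$ with $\spr P(\alpha)=1$.
\end{enumerate}

To compare these formulas with Theorem~\ref{t:dim}, we must show that the ratios involved are rational powers of $b$.
Let $\pi\colon\R^4\to\R$ be the fourth coordinate, and put $C=\pi(K)$.

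\begin{lemma}\label{l:fibre}
    For each $y_0\in\R$, we have $\dim_H(K\cap\pi^{-1}(y_0))<s$.
\end{lemma}
\begin{proof}
    If $|\sigma|=n$, then $\pi(S_\sigma(x,y))=b^{-n}(y+c_\sigma)$ for an integer $c_\sigma$.
    The set $S_\sigma(K)$ meets $\pi^{-1}(y_0)$ only if $c_\sigma\in b^ny_0-C$, and this allows at most $1+\diam C$ values of $c_\sigma$.
    If $|\tau|=n$ and $c_\sigma=c_\tau$, then $z_n=0$, so $\sigma$ and $\tau$ lie over the same sequence of edges by Lemma~\ref{l:blocks}.
    Thus each value of $c_\sigma$ comes from at most $(b^2+1)^n$ words.
    The fibre therefore has dimension at most $\log(b^2+1)/\log b$, and this is less than $s$ by Theorem~\ref{t:dim}.
\end{proof}

The next lemma is an elementary instance of logarithmic commensurability for embeddings of self-similar sets; compare \cite{FHR14}.

\begin{lemma}\label{l:comm}
    Let $F\subseteq K$ be a set on which $\pi$ is not constant, and let $f$ be a contracting similarity with $f(F)\subseteq F$.
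    Then the ratio of $f$ is a rational power of $b$.
\end{lemma}
\begin{proof}
    The set $C$ is the attractor of the maps $y\mapsto(y+c_i)/b$, and the integers $c_i$ take at most $100$ values.
    So $C-C$ is covered by $10^{4n}$ intervals of length $2b^{-n}\diam C$.
    Since $b>10^4$, the closed set $E=(C-C)+\Z$ has Lebesgue measure zero.
    Since $bC\subseteq C+\Z$, we also have $bE\subseteq E$.

    Let the linear part of $f$ be $b^{-\lambda}O$, where $\lambda>0$ and $O$ is orthogonal.
    Choose $x,x'\in F$ such that $\xi=x-x'$ has $\pi(\xi)\neq0$.
    The points $f^n(x)$ and $f^n(x')$ belong to $K$, so
    \begin{equation}\label{e:inE}
        b^{m-n\lambda}\pi(O^n\xi)\in E\qquad\text{for all integers }m,n\geq0.
    \end{equation}

    Suppose that $\lambda$ is irrational.
    The closure of $\{(O^n,\,n\lambda\bmod1):n\geq0\}$ is a compact Lie group which projects onto $\R/\Z$.
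    It therefore contains a one-parameter subgroup of the form $r\mapsto(O_r,\,r\bmod1)$.
    Given $r\in\R$, we can choose integers $n_i\to\infty$ and $m_i\geq0$ with $O^{n_i}\to O_r$ and $n_i\lambda-m_i\to r$.
    By \eqref{e:inE}, $b^{-r}\pi(O_r\xi)\in E$.
    This expression is continuous in $r$, is non-zero at $r=0$, and tends to $0$ as $r\to\infty$.
    So $E$ contains an interval, which is a contradiction.
\end{proof}

\begin{theorem}\label{t:subsets}
    Suppose that $F\subseteq K$ is the attractor of an IFS of generalized finite type, or a graph-directed set of a system with the OSC.
    Then $\dim_HF<\dim_HK$.
\end{theorem}
\begin{proof}
    Suppose instead that $\dim_HF=s$.

    In the graph-directed case we may assume that the graph is strongly connected.
    Indeed, every infinite path is eventually in one strongly connected component, so $F$ is a countable union of similar copies of the graph-directed sets of the components.
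    There are finitely many such sets, so one of the copies has dimension $s$.
    Replace $F$ by this copy, and conjugate the maps of the component accordingly.

    By Lemma~\ref{l:fibre}, $\pi$ is not constant on $F$.
    Let $P(\alpha)$ be the matrix in (LN) or (MW).
    We claim that
    \begin{equation*}
        \det(I-P(\alpha))=\Phi(b^{-\alpha/q})
    \end{equation*}
    for some integer $q\geq1$ and some polynomial $\Phi$ with integer coefficients.

    For an IFS, every ratio is a rational power of $b$ by Lemma~\ref{l:comm}, and the claim follows.
    For a graph-directed system with $F=F_{\vx v}$, Lemma~\ref{l:comm} applies to the composition of the maps along any closed path based at $\vx v$.
    By strong connectedness, any other cycle can be inserted into such a closed path.
    Its ratio is then a quotient of two rational powers of $b$.
    The determinant expands as an integer combination of products of $\alpha$th powers of ratios of cycles, so the claim holds in this case too.

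    For $\alpha>s$ we have $\spr P(\alpha)<1$, so $\Phi$ is not the zero polynomial.
    Since $P(s)$ is non-negative with spectral radius $1$, it has $1$ as an eigenvalue.
    Hence $\Phi(b^{-s/q})=0$, and $b^s$ is algebraic.
    This contradicts Theorem~\ref{t:dim}.
\end{proof}

\subsection{Higher dimensions}
We can now collect the results.

\begin{theorem}\label{t:main}
    For every $d\geq4$ there is an IFS of similarities of $\R^d$, with rational coefficients and all ratios equal to $1/b$, whose attractor $K_d$ is not contained in a hyperplane and which has the following properties.
    \begin{enumerate}
        \item[(i)] It satisfies the weak separation condition.
        \item[(ii)] It is not of generalized finite type with respect to any open set.
        \item[(iii)] The number $b^{\dim_HK_d}$ is transcendental.
        \item[(iv)] If $F\subseteq K_d$ is the attractor of an IFS of generalized finite type, or a graph-directed set of a system with the OSC, then $\dim_HF<\dim_HK_d$.
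    \end{enumerate}
    In particular, $K_d$ itself is not generated by any system of either kind.
\end{theorem}
\begin{proof}
    For $d=4$, combine Theorems~\ref{t:wsc}, \ref{t:dim} and~\ref{t:subsets}.

    For $d>4$, take all products of a map of $\mathcal{S}$ with a map $x\mapsto(x+w)/b$ of $\R^{d-4}$, where $w\in\{0,\dots,b-1\}^{d-4}$.
    The attractor is $K_d=K\times[0,1]^{d-4}$, which is not contained in a hyperplane.
    Both factors satisfy \eqref{e:gap}, so the product does too, and (i) follows.
    The relations $S_{\xi_j}=S_{\zeta_j}$ persist when all the new digits are zero, and they give (ii) as before.
    We have $\dim_HK_d=s+d-4$, which gives (iii).

    For (iv), let $\pi$ still denote the fourth coordinate.
    Then $\pi(K_d)=C$, so Lemma~\ref{l:comm} holds with the same proof.
    The covering in the proof of Lemma~\ref{l:fibre} shows that the fibres of $\pi$ in $K_d$ have dimension at most $\log(b^2+1)/\log b+d-4<\dim_HK_d$.
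    The proof of Theorem~\ref{t:subsets} now applies without change.
\end{proof}

\begin{remark}
    By Proposition~\ref{p:overlaps}(ii), the relations $\xi_j=\zeta_j$ give a presentation of the semigroup generated by $\mathcal{S}$.
    None of them follows from the others, because $\zeta_j$ contains neither $\xi_i$ nor $\zeta_i$ as a factor when $i\neq j$.
    So this weakly separated semigroup is not finitely presented.
\end{remark}

\end{document}
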